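\documentclass[preprint,aps,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Null energy and the vacuum velocity of gravitational waves in extra dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider smooth stationary space-times with compact extra dimensions which are homogeneous, or merely periodic, in three large dimensions. We show that the mean null energy met by the fastest signals in a given direction is never positive. It vanishes in all directions if and only if the space-time has exact four-dimensional Poincar\'e symmetry. Hence, under the null energy condition, and with matter sharing the symmetry of the metric, massless gravitons are free of dispersion and never slower than light. For static homogeneous backgrounds which violate the condition we bound how much slower they can be.
\end{abstract}
\pacs{04.50.-h, 04.30.Nk}
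\maketitle

Since the detection of GW170817 and of its gamma-ray burst, the vacuum velocity $c^*$ of gravitational waves has been a measured quantity: $-3\times10^{-15}\le (c^*-c)/c\le 7\times10^{-16}$, where $c$ is the velocity of light~\cite{gw}. Cosmic rays give further limits if $c^*<c$~\cite{mn,cv}. Long before these results, Pleitez~\cite{pl} observed that a massless graviton need not travel at $c$ if it propagates in extra dimensions. His model leaves both the size and the sign of $c^*-c$ free. One may ask how much of this freedom survives when the higher-dimensional world has to obey Einstein's equations.

Two mechanisms have been studied in that setting. The first is asymmetric warping~\cite{cf,ceg,cv},
\begin{equation}
ds^2=-a^2(y)\,dt^2+b^2(y)\,d\vec x^{\,2}+\hat g(y),
\label{asym}
\end{equation}
where $\hat g$ is the metric of the internal space and the local velocity of light $a/b$ depends on the internal point $y$. Gubser~\cite{gub}, following five-dimensional work~\cite{clf}, showed that for a compact internal space the null energy condition forces $a/b$ to be constant. His argument relies on the static, diagonal, homogeneous and isotropic form of Eq.~(\ref{asym}). Its integral version excludes the total dimension $D=6$, where an exception with thin branes has been claimed~\cite{pr}. The second mechanism needs no negative energy: on a brane which moves or is tilted in a flat compactified bulk, gravity outruns light~\cite{gr,pol}. These results leave open what happens with internal rotation, off-diagonal terms, anisotropy or spatial modulation.

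In this work we settle all these cases together, in any dimension and for any compact internal topology. We replace the null energy condition by a weaker, averaged condition which is necessary as well as sufficient for four-dimensional Lorentz symmetry. We also give a quantitative form of Gubser's theorem.

Let the space-time be $\mathbb R\times\Sigma$, of dimension $D\ge4$, with points $p=(t,z)$, and put $m=D-2$. The manifold $\Sigma$ is connected and has no boundary. The lattice $\mathbb Z^3$ acts on it freely and properly discontinuously, $z\mapsto z+\vec l$, with a compact quotient which we call the cell. The large dimensions are labelled by a smooth function with $\vec x(z+\vec l)=\vec x(z)+\vec l$. The main example is the product of $\mathbb R^3$ with a compact space, but twisted identifications are allowed. We assume that the metric is smooth, periodic and independent of $t$, that $\partial_t$ is timelike, and that the surfaces of constant $t$ are spacelike. The most general such metric is
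\begin{equation}
ds^2=N^2\left[-(dt-w)^2+\gamma\right],\qquad |w|_\gamma<1,
\label{metric}
\end{equation}
with a positive function $N$, a one-form $w$ and a Riemannian metric $\gamma$, all periodic on $\Sigma$.

We denote by $\langle\,\cdot\,\rangle$ the average over the cell with density $\sqrt{-g}$. A periodic, $t$-independent vector field $J$ has $\langle\nabla\cdot J\rangle=0$. On periodic, $t$-independent functions the d'Alembertian $\Box$ is a self-adjoint elliptic operator with principal part $N^{-2}\gamma^{ij}\partial_i\partial_j$, and its kernel consists of the constants.

By a {\em ray} we mean a future-inextendible null geodesic, starting at some point, no two of whose points can be joined by a timelike curve. We normalize its tangent $k=d/d\lambda$ by $g(k,\partial_t)=-1$. Then $d\lambda=N^2|dz|_\gamma$, so $\lambda$ runs over $[0,\infty)$. Einstein's equations, with any cosmological constant, give $R_{kk}\equiv R_{MN}k^Mk^N=8\pi G_D\,T_{MN}k^Mk^N$. We define the null energy of a ray as
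\begin{equation}
E=\limsup_{\Lambda\to\infty}\int_0^\Lambda\left(1-\frac{\lambda}{\Lambda}\right)^2R_{kk}\,d\lambda .
\label{E}
\end{equation}
This equals $\int_0^\infty R_{kk}\,d\lambda$ whenever that integral converges. For each unit vector $\vec n\in\mathbb R^3$ we shall construct the family of rays which advance fastest in the direction $\vec n$. Exactly one of them starts at almost every point, and we call its null energy $E_{\vec n}(z)$.

Our main result is the following. {\em For every metric (\ref{metric}) and every $\vec n$,
\begin{equation}
-\infty\le\langle E_{\vec n}\rangle\le0 .
\label{main}
\end{equation}
Moreover, these three statements are equivalent: (i) $\langle E_{\vec n}\rangle=0$ for every $\vec n$; (ii) $E\ge0$ on every ray; (iii) the space-time is globally isometric to $\mathbb R^4\times K$, with $K$ compact and
\begin{equation}
ds^2=e^{2A(y)}\eta_{\mu\nu}\,dX^\mu dX^\nu+\hat g(y),\qquad y\in K .
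\label{warp}
\end{equation}}
In particular the null energy condition, which implies (ii), implies Poincar\'e symmetry. No boost, rotation or continuous spatial translation has been assumed.

Several ingredients of the proof are borrowed. The result is of the type of the Cheeger--Gromoll theorem~\cite{cg}. For static metrics obeying the pointwise null energy condition, splitting theorems are due to Wylie~\cite{wy} and to Borghini and Fogagnolo~\cite{bf}. Galloway~\cite{gal} showed that, under the pointwise condition and null completeness, a complete achronal null geodesic lies in a totally geodesic null hypersurface. We use supporting light cones as he does, and as is done in the area theorem~\cite{area}. Our wave fronts come from the standard construction of weak KAM theory~\cite{fathi}, and Minguzzi~\cite{min} proved that null energy makes such solutions smooth in space-times with a parallel null vector. Averaged energy conditions go back to Tipler~\cite{tip}. What is new, to our knowledge, is Eq.~(\ref{main}) with its equality case, the derivation of Eq.~(\ref{warp}) for non-static metrics, and the bound (\ref{bound}) below.

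We begin by constructing the wave fronts. The least time needed to go from $z$ to $z'$ is
\begin{equation}
\tau(z,z')=\inf\int_z^{z'}\left(|dz|_\gamma+w\right).
\end{equation}
This is the distance function of a Finsler metric which, the cell being compact, is complete and uniformly comparable to $\gamma$. We use three standard facts~\cite{cjs,bcs}. The point $(t',z')$ can be reached from $(t,z)$ by a future timelike curve exactly when $t'-t>\tau(z,z')$. Quickest paths exist and lift to null geodesics. Finally, if a quickest path from $z$ to $z'\ne z$ can be prolonged as a quickest path, then $\tau(\cdot,z')$ is smooth near $z$.

The largest mean velocity of advance in the direction $\vec n$ is the number $v=v(\vec n)$ given by
\begin{equation}
\frac1v=\inf\left\{\frac{\tau(z,z+\vec l)}{\vec n\cdot\vec l}\;:\;z\in\Sigma,\ \vec l\in\mathbb Z^3,\ \vec n\cdot\vec l>0\right\}.
\label{v}
\end{equation}
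It is positive, and it is finite because $|\vec x'-\vec x|$ is bounded by a multiple of $\tau(z,z')$. Put
\begin{equation}
S(z,z')=\tau(z,z')-\vec n\cdot(\vec x'-\vec x)/v,\qquad
\phi(z)=\liminf_{z'\to\infty}S(z,z').
\end{equation}
The function $S$ is Lipschitz, obeys the triangle inequality, and is unchanged by a common lattice translation of its arguments. By Eq.~(\ref{v}), $S(z,z+\vec l)\ge0$ for all $\vec l$. Hence $S\ge-B$ for some constant $B$.

To see that $\phi$ is finite, suppose that $\phi=+\infty$ at one point. By periodicity and the Lipschitz property there is then a $\tau_0>0$ such that $S(z,z')\ge1$ whenever $\tau(z,z')\ge\tau_0$. Cut a quickest path from $z$ to $z+j\vec l$ into pieces of duration $\tau_0$ and a remainder. Since $S$ is additive along this path,
\[
jS(z,z+\vec l)\ge S(z,z+j\vec l)\ge\frac{\tau(z,z+j\vec l)}{\tau_0}-1-B
\ge\frac{j\,\vec n\cdot\vec l}{v\tau_0}-1-B .
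\]
Letting $j\to\infty$ we get $\tau(z,z+\vec l)\ge(1+1/\tau_0)\,\vec n\cdot\vec l/v$ for all $z$ and $\vec l$, which contradicts Eq.~(\ref{v}). So $\phi$ is finite, periodic and Lipschitz.

The wave fronts are the level sets of the retarded time
\begin{equation}
u=u_{\vec n}=t-\frac{\vec n\cdot\vec x}{v}+\phi(z)
=\liminf_{z'\to\infty}\left[t+\tau(z,z')-\frac{\vec n\cdot\vec x'}{v}\right].
\label{u}
\end{equation}
By the triangle inequality, $u$ never decreases along future causal curves, and it increases strictly along timelike ones. Given $p=(t,z)$, take points $z'_j$ which realize the lower limit, and lift quickest paths from $z$ to $z'_j$ to null geodesics starting at $p$. A subsequence converges to a null geodesic $p(\lambda)=(t(\lambda),z(\lambda))$, $\lambda\ge0$. Along the $j$-th geodesic the bracket in Eq.~(\ref{u}), with $z'=z'_j$, is constant. In the limit this gives $u(p(\lambda))\le u(p)$. Hence $u$ is constant on the limiting geodesic, which is therefore a ray. The rays on which $u_{\vec n}$ is constant form the family announced above.

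Next we compare $u$ with light cones. Along such a ray define, for $\Lambda>0$,
\begin{equation}
\psi_\Lambda(t,z)=u(p)+t-t(2\Lambda)+\tau\big(z,z(2\Lambda)\big).
\end{equation}
The triangle inequality gives $u\le\psi_\Lambda$ everywhere, with equality on the ray for $\lambda\le2\Lambda$. As the ray continues beyond $2\Lambda$, the function $\psi_\Lambda$ is smooth near the segment $0\le\lambda\le\Lambda$. Its level sets are past light cones, and $-\nabla\psi_\Lambda$ is a null geodesic field which equals $k$ on that segment. The expansion $\theta_\Lambda=-\Box\psi_\Lambda$ and the shear $\sigma_\Lambda$ of this field obey the Raychaudhuri equation
\begin{equation}
\frac{d\theta_\Lambda}{d\lambda}=-\frac{\theta_\Lambda^2}{m}-\sigma_\Lambda^2-R_{kk}.
\label{ray}
\end{equation}
Multiplying by $s^2$, where $s=1-\lambda/\Lambda$, and integrating by parts, we obtain
\begin{equation}
\theta_\Lambda(0)=-\frac m\Lambda+\int_0^\Lambda s^2R_{kk}\,d\lambda+Q_\Lambda,\qquad
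Q_\Lambda=\int_0^\Lambda\left[\frac1m\Big(s\theta_\Lambda+\frac m\Lambda\Big)^2+s^2\sigma_\Lambda^2\right]d\lambda .
\label{id}
\end{equation}

In general $u$ has creases, so its second derivatives need some care. For a fixed small $\Lambda$, compactness of the cell bounds the second derivatives of $\psi_\Lambda$ uniformly in $p$, on neighbourhoods of $p$ of uniform size. Thus $u$ is locally the sum of a concave function and a smooth one. By Alexandrov's theorem~\cite{eg}, such a function has a second-order Taylor expansion at almost every point; we call these points regular. Its distributional Hessian is the pointwise Hessian, which is locally integrable, plus a negative semidefinite singular measure. Consequently
\begin{equation}
-\Box u=\vartheta+\nu,\qquad \nu\ge0,\qquad\langle\vartheta\rangle+\langle\nu\rangle=0,
\label{meas}
\end{equation}
where $\vartheta$ is the pointwise value of $-\Box u$ and $\nu$ is the singular part. The last equality holds because $\nabla u$ is periodic and independent of $t$.

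At a regular point $p$ the function $\psi_\Lambda-u$, which does not depend on $t$, has a minimum. Its gradient vanishes, so $k=-\nabla u$ at $p$. This shows that the ray is unique and that $E_{\vec n}$ is measurable. Its Hessian is non-negative, so by ellipticity
\begin{equation}
\vartheta(p)\ge\theta_\Lambda(0)\quad\mbox{for all }\Lambda .
\label{comp}
\end{equation}
Since $Q_\Lambda\ge0$, Eqs.~(\ref{id}) and (\ref{comp}) give $\vartheta\ge E_{\vec n}$. Therefore
\begin{equation}
\langle E_{\vec n}\rangle\le\langle\vartheta\rangle=-\langle\nu\rangle\le0 .
\label{chain}
\end{equation}
This proves Eq.~(\ref{main}), and it shows that (ii) implies (i).

Suppose now that (i) holds. By Eq.~(\ref{chain}), $\nu=0$ and $\vartheta=E_{\vec n}$ almost everywhere. At a regular point where this equality holds, let $\Lambda\to\infty$ along a sequence which realizes the upper limit in Eq.~(\ref{E}). Equations (\ref{id}) and (\ref{comp}) force $Q_\Lambda\to0$ and $\theta_\Lambda(0)\to E_{\vec n}$. In particular $\int_0^\delta(\theta_\Lambda^2+\sigma_\Lambda^2)\,d\lambda\to0$ for any fixed $\delta>0$. On the other hand, integrating Eq.~(\ref{ray}) from $0$ to $\lambda$ and averaging over $0\le\lambda\le\delta$ gives
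\[
|\theta_\Lambda(0)|\le\frac1\delta\int_0^\delta|\theta_\Lambda|\,d\lambda
+\int_0^\delta\Big(\frac{\theta_\Lambda^2}{m}+\sigma_\Lambda^2+|R_{kk}|\Big)d\lambda .
\]
In the limit $|E_{\vec n}|\le\int_0^\delta|R_{kk}|\,d\lambda$ for every $\delta$. Hence $\vartheta=E_{\vec n}=0$ almost everywhere, and
\begin{equation}
\Box u_{\vec n}=0
\label{harm}
\end{equation}
in the sense of distributions.

Equation (\ref{harm}) is an elliptic equation for $\phi$, so $u_{\vec n}$ is smooth. Then $k=-\nabla u_{\vec n}$ is a smooth null geodesic field without expansion. Its Raychaudhuri equation reads $R_{kk}=-\sigma^2$, whence $E_{\vec n}=-\int_0^\infty\sigma^2d\lambda$. As this vanishes almost everywhere, the shear vanishes identically. With neither expansion nor shear, the Lie derivative of the metric along $k$, or along any multiple $\zeta=fk$ by a smooth function, satisfies
\begin{equation}
(\mathcal L_\zeta g)(Y,Z)=0\qquad\mbox{for all }Y,Z\perp k .
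\label{tg}
\end{equation}

So far each direction has been treated separately. They are tied together by the linearity of Eq.~(\ref{harm}). Write $x^\mu=(t,\vec x)$. Since $\langle\Box x^\mu\rangle=0$, there are smooth periodic functions $\chi^\mu(z)$ such that $X^\mu=x^\mu+\chi^\mu$ obey $\Box X^\mu=0$. A periodic, $t$-independent solution is constant, so
\begin{equation}
u_{\vec n}=X^0-\vec n\cdot\vec X/v(\vec n)+\mbox{const}.
\label{lin}
\end{equation}
Let $H^{\mu\nu}=g(\nabla X^\mu,\nabla X^\nu)$, and consider at a fixed point the polynomial
\[
P(r)=H^{00}-2rH^{0i}n_i+r^2H^{ij}n_in_j .
\]
Because $\nabla u_{\vec n}$ and $\nabla u_{-\vec n}$ are null, $P$ vanishes at $r=1/v(\vec n)$ and at $r=-1/v(-\vec n)$.

The leading coefficient of $P$ is $N^{-2}|d(\vec n\cdot\vec X)|^2_\gamma$, and it is strictly positive. Otherwise $du_{\vec n}=du_{-\vec n}$ at that point, and both functions would be constant on one and the same ray. This is impossible, since $v(\vec n)u_{\vec n}+v(-\vec n)u_{-\vec n}$ differs from $[v(\vec n)+v(-\vec n)]\,t$ by a bounded function. As the two roots have opposite signs, $H^{00}<0$ and
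\begin{equation}
P(r)=H^{00}\,[1-r\,v(\vec n)]\,[1+r\,v(-\vec n)] .
\end{equation}
The two brackets do not depend on the point, and $r$ and $\vec n$ are arbitrary. Putting $H^{00}=-e^{-2A}$, we conclude that
\begin{equation}
H^{\mu\nu}=e^{-2A}\,\eta^{\mu\nu}
\label{cone}
\end{equation}
with a {\em constant} matrix $\eta^{\mu\nu}$. This matrix is Lorentzian, because $\eta^{00}=-1$ and $\eta^{ij}$ is positive definite. Its null covectors are exactly the multiples of the covectors $(1,-\vec n/v(\vec n))$. By a constant linear change of the $X^\mu$ we take $\eta={\rm diag}(-1,1,1,1)$.

It remains to recover the whole metric. Define $e_\mu=e^{2A}\eta_{\mu\nu}\nabla X^\nu$, so that $e_\mu(X^\nu)=\delta^\nu_\mu$ and $g(e_\mu,e_\nu)=e^{2A}\eta_{\mu\nu}$. Call a vector $V$ internal if $V(X^\mu)=0$ for all $\mu$. The internal vectors form the orthogonal complement of the $e_\mu$, which is spacelike. For an internal field $V$ the commutators $[e_\mu,V]$ and $[e_\mu,e_\nu]$ are internal, and so
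\begin{equation}
(\mathcal L_{e_\mu}g)(V,e_\nu)=-g(V,[e_\mu,e_\nu]),\qquad
(\mathcal L_{e_\mu}g)(e_\nu,e_\rho)=e_\mu(e^{2A})\,\eta_{\nu\rho}.
\label{lie}
\end{equation}
Each field $\zeta=e_0\pm e_i$ is a multiple of some $\nabla u_{\vec n}$, so Eq.~(\ref{tg}) applies to it. It is orthogonal to all internal vectors $V,V'$ and to $e_j$ for $j\ne i$. The three choices $(Y,Z)=(V,V')$, $(V,e_j)$ and $(e_j,e_j)$ give respectively
\[
(\mathcal L_{e_0}g\pm\mathcal L_{e_i}g)(V,V')=0,\qquad
[e_0,e_j]\pm[e_i,e_j]=0,\qquad (e_0\pm e_i)A=0 .
\]
These hold for both signs and all $i\ne j$. Together with Eq.~(\ref{lie}) they say that the $e_\mu$ are commuting Killing fields which preserve $A$.

These fields are periodic and independent of $t$, hence complete, and their flows translate the $X^\mu$. The flows therefore identify the space-time with $\mathbb R^4\times K$, where $K$ is the submanifold $X^\mu=0$. The set $K$ is compact because $t$ and $\vec x$ are bounded on it. In these coordinates $e_\mu=\partial/\partial X^\mu$, there are no mixed components, and no component depends on $X^\mu$. This is Eq.~(\ref{warp}), so (i) implies (iii).

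Finally, assume (iii). The metric is conformal to the product $\eta+e^{-2A}\hat g$, so a null geodesic has a constant internal velocity
\begin{equation}
\beta=e^{-A}\left|dy/dX^0\right|_{\hat g}.
\label{beta}
\end{equation}
In a time $\Delta X^0$ it covers $|\Delta\vec X|=\sqrt{1-\beta^2}\,\Delta X^0$, while the internal distance between its ends stays bounded. If $\beta\neq0$ its ends eventually become timelike separated. So $y$ is constant on every ray. By Lorentz symmetry $R_{\mu\nu}$ is proportional to $\eta_{\mu\nu}$, and hence $R_{kk}=0$ on every ray. This gives (ii) and completes the proof.

Notice that $A$ and $\hat g$ are arbitrary in Eq.~(\ref{warp}). Condition (ii) is thus compatible with violations of the null energy condition in other directions, such as those produced by Casimir energy.

We can now return to the velocity of gravitational waves. Assume (i) or (ii), and let the matter fields be minimally coupled and share the Poincar\'e symmetry of the metric. It is known~\cite{spin2} that a transverse traceless perturbation $\eta_{\mu\nu}\to\eta_{\mu\nu}+h_{\mu\nu}$ of Eq.~(\ref{warp}) then obeys the scalar equation $\Box h_{\mu\nu}=0$, whatever the matter content. Its massless mode is constant on $K$ and obeys the flat wave equation in $X^\mu$. It has unit velocity for all frequencies, directions and polarizations.

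Light confined to a brane, of any shape and in any state of motion, follows null curves of the induced metric. These are also null curves of Eq.~(\ref{warp}), so $|d\vec X/dX^0|^2+\beta^2=1$, with $\beta$ evaluated along the path of the light. Measuring both velocities with the $X^\mu$, we have
\begin{equation}
c=c^*\sqrt{1-\beta^2}\;\le\;c^* .
\label{ratio}
\end{equation}
For a flat bulk and a uniformly moving brane this is the formula of Ref.~\cite{gr}. Our theorem shows that it is the {\em only} possibility: the two velocities can differ only because light is carried across the internal space.

The case $c^*<c$ therefore requires negative null energy, and the same method tells how much. Take the metric (\ref{asym}) with a compact internal space, and put $c(y)=a/b$. When the matter develops no tensor anisotropic stress, gravitons again obey the scalar equation~\cite{ceg,cv}. The lowest frequency at wave number $q$ is given by
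\[
\omega^2=\min_{f(y)}\frac{\langle|df|_{\hat g}^2+q^2b^{-2}f^2\rangle}{\langle a^{-2}f^2\rangle}.
\]
At $q=0$ the lowest mode is constant and non-degenerate, so long waves travel with ${c^*}^2=\langle b^{-2}\rangle/\langle a^{-2}\rangle$. Choose the unit of $t$ so that $\langle a^{-2}\rangle=1$. Let $L$ be the largest light-crossing time of the internal space, i.e., its diameter in the metric $\hat g/a^2$. {\em If $R_{kk}\ge-\kappa$ on all rays, with $\kappa\ge0$, then for light on a brane at rest at any $y$,
\begin{equation}
1-\frac{{c^*}^2}{c(y)^2}\le
L\sqrt{(D-2)\,\kappa\left(1-\frac{c_{\min}^2}{c_{\max}^2}\right)}
\le L\sqrt{(D-2)\,\kappa}\;,
\label{bound}
\end{equation}}
where $c_{\min}$ and $c_{\max}$ are the extreme values of $c(y)$.

To prove this, note that Eq.~(\ref{ray}) now gives $d\theta_\Lambda/d\lambda\le\kappa-\theta_\Lambda^2/m$. Fix $\theta_1>\sqrt{m\kappa}$. If $\theta_\Lambda(0)\le-\theta_1$, then $\theta_\Lambda$ diverges within an affine length which depends only on $\theta_1$, $\kappa$ and $m$. This cannot happen for large $\Lambda$, because $\theta_\Lambda$ is finite on $[0,\Lambda]$. By Eqs.~(\ref{meas}) and (\ref{comp}) it follows that $\Box u\le\sqrt{m\kappa}$ as a measure.

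For the metric (\ref{asym}), Eq.~(\ref{v}) gives $v=c_{\max}$. Translation symmetry makes $\phi$ a function of $y$ alone, and $\Box u=\Box\phi$. Since $\nabla u$ is null almost everywhere,
\begin{equation}
a^2|d\phi|^2_{\hat g}=1-c(y)^2/c_{\max}^2 .
\label{eik}
\end{equation}
Hence $\max\phi-\min\phi\le L\,(1-c_{\min}^2/c_{\max}^2)^{1/2}$. Dividing Eq.~(\ref{eik}) by $a^2$, averaging, and integrating by parts, we get
\[
1-\frac{{c^*}^2}{c_{\max}^2}=\langle|d\phi|^2_{\hat g}\rangle
=\langle(\max\phi-\phi)\,\Box\phi\rangle\le\sqrt{m\kappa}\,(\max\phi-\min\phi).
\]
As $c(y)\le c_{\max}$, Eq.~(\ref{bound}) follows.

The first bound in Eq.~(\ref{bound}) has the right order. Take $D=5$, $b=1$, $\hat g=dy^2$ and $a^2\propto1-\epsilon\sin^2y$, with $y$ of period $\pi$ and the brane at $y=0$. Here $|R_{kk}|\le|a''|/a^3$, so to leading order in $\epsilon$ we may take $\kappa=\epsilon$ and $L=\pi/2$. The left-hand side is then $\epsilon/2$, and the bound is $\sqrt3\,\pi\epsilon/2$.

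As an illustration, let $L\sim10^{-5}\,$m and let $\kappa\sim10^{-52}\,{\rm m}^{-2}$, the curvature scale of the dark energy. Then $(c-c^*)/c$ is at most of order $10^{-31}$, some sixteen orders of magnitude below the limit from GW170817.

There is also a consequence for the horizon problem, which fast gravitational signals have been invoked to solve~\cite{pl,cf,gr}. Consider a test brane moving along a curve $y(X^0)$ in any bulk (\ref{metric}) which obeys the null energy condition. By Eq.~(\ref{ratio}), the comoving horizon of gravity is $\int dX^0$ and that of light is $\int\sqrt{1-\beta^2}\,dX^0$. The first can exceed the second by a given factor only if the Lorentz factor of the brane reaches at least that value. No choice of warping, rotation or modulation of the bulk can take the place of this motion.

We should stress the limits of these results. Branes which gravitate must be smooth sources included in Eq.~(\ref{metric}). Time-dependent bulks, horizons, ergoregions and non-compact internal spaces are not covered, and neither is the model of Ref.~\cite{pl} itself, which has two times. Within the class (\ref{metric}), four-dimensional Lorentz symmetry of the metric fails precisely when the fastest signals in some direction meet a negative mean null energy.

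\end{document}
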